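# Versal Hopf–Galois extensions from polynomial identities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aljadeff and Kassel attached a generic Galois extension to each cleft Hopf–Galois object. Under additional hypotheses they showed that it is versal, and that it is a central localization of the universal algebra of the identities of the object. We prove the localization theorem for every Hopf algebra and every cocycle. We show that versality can fail, for instance for $U_q(\mathfrak g)$. We then prove that for any Galois object, cleft or not, over a finitely generated Hopf algebra, inverting a single central polynomial in the universal algebra gives a versal Galois extension. Finally, over an algebraically closed field, the Galois objects of an arbitrary Hopf algebra are determined by their identities.

## 1. Introduction

### Setting

As in [AK, §§8–9], $k$ is an infinite field. Let $H$ be a Hopf algebra over $k$. Its antipode $S$ need not be bijective. Comodules are right comodules, and we use Sweedler notation without summation signs.

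A *Galois object* is a nonzero comodule algebra $A$ for which
$$\mathrm{can}:A\otimes A\to A\otimes H,\qquad a\otimes b\mapsto ab_0\otimes b_1,$$
is bijective. The *cleft* Galois objects are the twisted algebras ${}^\alpha H$, where $\alpha$ is a normalized invertible two-cocycle. Non-cleft ones exist, for example over $\mathcal O_q(SL_2)$ [Bi].

For a field $K\supset k$, a *$K$-form* of $A$ is a comodule $K$-algebra $C$ such that $K'\otimes_KC\cong K'\otimes A$ for some field $K'\supset K$. If $C$ is an algebra over a commutative $k$-algebra $R$, its *fibres over $K$* are the algebras $C_\chi=K\otimes_RC$, for $k$-algebra maps $\chi:R\to K$.

Let $T=T(X_H)$ be the tensor algebra on a copy $X_H$ of the comodule $H$. An element $\Phi\in T$ can be evaluated at any comodule map $f$ from $H$ to a comodule algebra $C$. The ideal $I(C)$ of *identities* consists of those $\Phi$ with $\Phi(f)=0$ for all $f$. For a Galois object $A$, put
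$$\mathcal U=T/I(A),\qquad \mathcal V=\mathcal U^{\mathrm{co}H}.$$

When $A={}^\alpha H$, there is a second construction in [AK]. Let $k[t_H]$ be the symmetric algebra on another copy of $H$. The map $t:x\mapsto t_x$ has a convolution inverse $t^{-1}$ with values in the fraction field. The values of $t^{\pm1}$ generate a commutative Hopf algebra $\mathcal S$, with $\Delta(t_x)=t_{x_1}\otimes t_{x_2}$. Let $\mathcal B\subset\mathcal S$ be the subalgebra generated by the values of the cocycle
$$\sigma(x,y)=t_{x_1}t_{y_1}\,\alpha(x_2,y_2)\,t^{-1}_{x_3y_3}$$
and of its convolution inverse. The *generic Galois extension* is $\mathcal A=\mathcal B\otimes{}^\sigma H$.

### Previous results

**Localization.** A cocycle is called *nice* if $\mathcal B$ is a localization of $\mathcal V$. Theorem 9.3 of [AK] states that $\mathcal A\cong\mathcal B\otimes_{\mathcal V}\mathcal U$ if ${}^\alpha H$ has center $k$ and $\alpha$ is nice. (In that case $\mathcal V$ is the center of $\mathcal U$.) Aljadeff and Kassel asked whether niceness is automatic. To our knowledge, it has been proved in these cases:

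- group algebras and the Sweedler algebra [AK], and cocommutative Hopf algebras [KM1];
- the trivial cocycle on finite-dimensional pointed Hopf algebras in characteristic zero ([KM2], extending [IK]);
- the trivial cocycle on the function algebra of a finite group of order invertible in $k$ (Iyer, see [KM2]).

**Versality.** Every form of ${}^\alpha H$ given by a cocycle is a fibre of $\mathcal A$, and every fibre is a form if $\mathcal S$ is integral over $\mathcal B$ [AK, Theorems 7.1, 7.2]. Kassel and Masuoka [KM1] showed that $\mathcal S$ is always flat over $\mathcal B$, and that faithful flatness suffices. They proved faithful flatness when $H$ is finite-dimensional or cocommutative. For the trivial cocycle, they also proved it when $H$ is commutative, or pointed with a torsion condition on its grouplikes. A positive answer to their Question 3.12 would cover all pointed Hopf algebras. Meir [Me] constructed generic forms of finite-dimensional algebraic structures in characteristic zero.

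**Classification.** Identities distinguish the Galois objects of the Taft algebras and of $E(n)$ [Ka1], and of monomial Hopf algebras [SO]. With countably many variables, Razmyslov's theorem gives the analogous statement for finite-dimensional simple algebras with a Hopf action [BY, Theorem 4.5].

### New results

**Theorem A.** *Let $H$ be any Hopf algebra and $A$ any Galois object.*

1. *$\mathcal V$ is a domain, central in $\mathcal U$, and $\operatorname{Frac}(\mathcal V)\otimes_{\mathcal V}\mathcal U$ is a form of $A$.*
2. *Suppose $H$ is finitely generated as an algebra. Then there is a nonzero $v\in\mathcal V$ such that $\mathcal U[1/v]$ is a faithfully flat $H$-Galois extension of $\mathcal V[1/v]$ whose fibres over each field $K\supset k$ are, up to isomorphism, exactly the $K$-forms of $A$. The same holds for every nonzero multiple of $v$ in $\mathcal V$.*
3. *For a second Galois object $A'$, we have $I(A)=I(A')$ if and only if $\bar k\otimes A\cong\bar k\otimes A'$ as comodule $\bar k$-algebras.*

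Part 1 is an analogue of Posner's theorem, and part 2 is versality in Serre's sense. For Galois objects they answer the questions at the end of [AK, §3], after localization and with the coinvariants as base ring.

For a finite-dimensional comodule $W$ with coefficient matrix $w=(w_{ij})$, and a linear map $f$ from $H$ to a commutative algebra, write $\det_Wf=\det(f(w_{ij}))$. The elements $P_x=X_{x_1}X_{Sx_2}$ are coinvariant [AK, Lemma 2.1], so we may define
$$d_W=\det\nolimits_WP\in\mathcal V .$$

**Theorem B.** *Let $A={}^\alpha H$, with $H$ and $\alpha$ arbitrary.*

1. *$\mathcal B=\mathcal V[d_W^{-1}]$ and $\mathcal A=\mathcal U[d_W^{-1}]$, where $W$ runs over the simple comodules. In particular, every cocycle is nice and $\mathcal A\cong\mathcal B\otimes_{\mathcal V}\mathcal U$.*
2. *For each commutative algebra $R$, the map $\chi\mapsto\chi\circ\sigma$ is a bijection from $\operatorname{Alg}(\mathcal B,R)$ onto the set of invertible cocycles $\beta:H\otimes H\to R$, not necessarily normalized, such that $R\otimes{}^\beta H$ satisfies all identities of $A$.*
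3. *For an algebra map $\chi:\mathcal B\to K$ to a field, the following are equivalent:*
   - *(i) $\mathcal A_\chi$ is a form of $A$;*
   - *(ii) $I(\mathcal A_\chi)=I(A)$;*
   - *(iii) $\ker\chi$ contains no nonzero left coideal of $\mathcal S$;*
   - *(iv) $\ker\chi$ lies in the image $\Omega$ of $\operatorname{Spec}\mathcal S\to\operatorname{Spec}\mathcal B$.*

   *If $H$ is finitely generated as an algebra, then $\Omega$ is open and dense.*

The last theorem shows that these statements are sharp, and gives new cases in which $\mathcal A$ itself is versal.

**Theorem C.**

1. *Let $H=U_q(\mathfrak g)$, where $\mathfrak g\ne0$ is semisimple and all $q_i^2\neq1$, and let $\alpha$ be trivial. The elements $z_i=t_{K_i}^{-2}$ lie in $\mathcal B$ and are not units of $\mathcal B$, and $\Omega$ is the locus where no $z_i$ vanishes. Hence some fibres of $\mathcal A$ are not forms of $A$, and [KM1, Question 3.12] has a negative answer.*
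2. *Finite generation cannot be omitted from Theorem A(2).*
3. *We have $\Omega=\operatorname{Spec}\mathcal B$ if the coradical of $H$ lies in a finite-dimensional Hopf subalgebra. The same holds if $k=\mathbb C$, $H$ is the Hopf $*$-algebra of a compact quantum group, and $\alpha$ is unitary.*

## 2. Preliminaries

A finite-dimensional comodule $N$ has a dual $N^*$, with colinear maps $N^*\otimes N\to k$ and $k\to N\otimes N^*$. Thus
$$\operatorname{Hom}^H(N^*\otimes M,M')\cong\operatorname{Hom}^H(M,N\otimes M'). \tag{1}$$
For finite-dimensional $N$ and $Y$ we also get
$$\operatorname{Hom}^H(Y^*,N^*)\cong\operatorname{Hom}^H(Y^*\otimes N,k)\cong\operatorname{Hom}^H(N,Y). \tag{2}$$

Fix a Galois object $A$ and put $\omega(N)=\operatorname{Hom}^H(N,A)$. This is Ulbrich's fibre functor [Ul] in contravariant form. We recall its standard properties.

**Lemma 2.1.** *The comodule $A$ is injective. For finite-dimensional $N$ and $N'$, the space $\omega(N)$ is finite-dimensional, $\omega(k)=k$, and multiplication gives an isomorphism $\omega(N)\otimes\omega(N')\cong\omega(N\otimes N')$. If $(e_a)$ and $(e^a)$ are dual bases of $N$ and $N^*$, the pairing*
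$$\omega(N)\times\omega(N^*)\to k,\qquad\langle f,g\rangle=\sum_af(e_a)g(e^a),$$
*is perfect. Every morphism of Galois objects is bijective.*

*Proof.* The map $\mathrm{can}$ is left $A$-linear, and colinear for the coactions on the right-hand factors. So $A$ is a direct summand of a cofree comodule, hence injective.

Applying $\operatorname{Hom}^H(N,-)$ to $\mathrm{can}$ gives an isomorphism of left $A$-modules
$$A\otimes\omega(N)\cong\operatorname{Hom}_k(N,A),\qquad a\otimes f\mapsto af(-).$$
The target is finitely generated, so $\dim\omega(N)<\infty$. Taking $N=k$ gives $\omega(k)=k$. Using the isomorphism twice identifies $A\otimes\omega(N)\otimes\omega(N')$ with $\operatorname{Hom}_k(N\otimes N',A)$, which proves multiplicativity. The pairing is perfect because monoidal functors preserve dualities.

For a morphism $\phi:A\to A'$ of Galois objects, $\mathrm{id}\otimes\phi$ is the composite
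$$A'\otimes A=A'\otimes_A(A\otimes A)\cong A'\otimes H\cong A'\otimes A'.$$
So $\phi$ is bijective. ∎

**Lemma 2.2.** *Every $K$-form $C$ of $A$ is a Galois object over $K\otimes H$, and $I(C)=I(A)$.*

*Proof.* Bijectivity of $\mathrm{can}$ can be tested after a field extension. For the second claim, it suffices to show that an identity $\Phi$ of a comodule $K$-algebra $C$ remains an identity of $K'\otimes_KC$.

Expand a comodule map $H\to K'\otimes_KC$ in a $K$-basis of $K'$. Its components $f_i:H\to C$ are comodule maps, and only finitely many are nonzero on the variables occurring in $\Phi$. The polynomial $\Phi(\sum\lambda_if_i)$ vanishes for all $\lambda_i$ in the infinite field $K$. Hence it vanishes for all $\lambda_i\in K'$. ∎

## 3. One set of variables is enough

If $A$ is not cleft, there need not be a surjective comodule map $H\to A$. We show that polynomials of degree at most two make up for this. Simple comodules are counted up to isomorphism.

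**Lemma 3.1.** *Suppose $H$ has infinitely many simple comodules. Let $N\neq0$ be a finite-dimensional comodule and $\mathcal F$ a finite set of simple comodules. Then there are simple comodules $W,W'\notin\mathcal F$ such that $W'$ is a composition factor of $W^*\otimes N$.*

*Proof.* Suppose not. Then, as $W$ runs over all simple comodules, the composition factors of $W^*\otimes N$ lie in one finite set. Since $W^*$ embeds in $W^*\otimes N\otimes N^*$, the composition factors of all the $W^*$ also lie in a finite set $\mathcal D$.

We prove by induction on $n$ that duality permutes the simple comodules of dimension $n$, and that they all lie in $\mathcal D$. This contradicts the hypothesis.

Let $W$ be simple of dimension $n$. By induction, a simple subcomodule of $W^*$ of smaller dimension would have the form $Y^*$, with $Y$ simple. Then (2) would give a nonzero map $W\to Y$, which is impossible. So $W^*$ is simple and lies in $\mathcal D$. By (2), duality is injective on simple comodules. It therefore injects the set of those of dimension $n$ into its finite subset of members of $\mathcal D$. This completes the induction. ∎

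Let $J=X_H\oplus X_H^{\otimes2}\subset T$. This comodule is injective, because $x\otimes y\mapsto x_1\otimes x_2y$ identifies $H\otimes H$ with a cofree comodule. Evaluation at a comodule map $f:H\to A$ induces a natural map
$$f_*:\operatorname{Hom}^H(N,J)\to\omega(N).$$
Call $f$ *good for $N$* if this map is surjective.

**Proposition 3.2.** *For every finite-dimensional comodule $N$, some $f$ is good for $N$.*

*Proof.* Put $m=\dim\omega(N)$.

*Reductions.* The map $f$ is good exactly when $\det(f_*\phi_1,\dots,f_*\phi_m)\neq0$ for some $\phi_i\in\operatorname{Hom}^H(N,J)$. For fixed $\phi_i$, this determinant is a polynomial function of $f|_M\in\omega(M)$, where $M\subset H$ is a sufficiently large finite-dimensional subcomodule. Every element of $\omega(M)$ extends to $H$, since $A$ is injective.

As $k$ is infinite, this has two consequences. First, we may assume $k$ algebraically closed: the Hom spaces commute with scalar extension, so the $\phi_i$ can be chosen over $k$, and a nonzero polynomial takes a nonzero value on $\omega(M)$. Second, if each of finitely many comodules has a good map, then one map is good for all of them.

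Both $\operatorname{Hom}^H(-,J)$ and $\omega$ are exact, so a map that is good for all composition factors of $N$ is good for $N$. We may therefore assume $N$ simple. Writing $E(W)$ for the injective hull of $W$, we have
$$H\cong\bigoplus_{W\text{ simple}}E(W)^{\oplus\dim W}. \tag{3}$$

*Case 1: $m\le\dim N$.* Choose a map $N^{\oplus\dim N}\to A$ whose components span $\omega(N)$, and extend it to $H$ using (3). The extension is good.

This case applies if $\dim N=1$, since then $N\otimes N^*\cong k$ and $m=1$. It also applies if there are only finitely many simple comodules. Indeed, exactness then gives a constant $c$ with $\dim\omega(M)\le c\dim M$ for all $M$. Taking $M=N^{\otimes r}$ and letting $r\to\infty$ gives $m\le\dim N$.

*Case 2: $\dim N\ge2$ and there are infinitely many simple comodules.* By Lemma 3.1 there are pairwise disjoint sets $\{W_i,W_i'\}$ of simple comodules, $1\le i\le m$, such that $W_i'$ is a composition factor of $W_i^*\otimes N$. Thus there are nonzero maps $W_i^*\otimes N\to E(W_i')$. By (1) they give embeddings
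$$\phi_i:N\hookrightarrow E(W_i)\otimes E(W_i').$$

If $W_i\cong W_i'$, then $\dim W_i\ge2$. Otherwise $W_i^*\otimes N$ would be simple of dimension at least two, with a one-dimensional composition factor. So by (3) we can realize the $2m$ comodules $E(W_i)$, $E(W_i')$ as distinct summands of $H$. We then regard $\phi_i$ as a map to $J$.

The image of $\phi_i$ lies in $M_i\otimes M_i'$ for finite-dimensional subcomodules $M_i$, $M_i'$ of the two summands. By Lemma 2.1, the induced map $\omega(M_i)\otimes\omega(M_i')\to\omega(N)$ is onto. Hence we can successively choose $g_i\in\omega(M_i)$ and $g_i'\in\omega(M_i')$ so that the images of the $m$ tensors $g_i\otimes g_i'$ are linearly independent. The sum of all the $M_i$ and $M_i'$ is direct, so the $g_i$ and $g_i'$ extend to a single map $f:H\to A$. This map is good. ∎

## 4. Proof of Theorem A

Let $O$ be the algebra of functions on the vector space $\operatorname{Hom}^H(H,A)$ generated by the linear forms. It is a domain because $k$ is infinite. Let $L$ be its fraction field.

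For fixed $x\in H$, the values $f(x)$ lie in a finite-dimensional subspace of $A$, by Lemma 2.1. So $\Phi\mapsto(f\mapsto\Phi(f))$ is a comodule algebra map $T\to O\otimes A$ with kernel $I(A)$. We identify
$$\mathcal U\subset L\otimes A,\qquad\mathcal V=\mathcal U\cap L.$$
In particular $\mathcal V$ is a central domain. A determinant in $O$ that is nonzero at some $f$ is nonzero in $L$, so Proposition 3.2 gives:

$(*)$ *For each finite-dimensional $N$, the space $\operatorname{Hom}^H(N,\mathcal U)$ contains an $L$-basis of $\operatorname{Hom}^H(N,L\otimes A)=L\otimes\omega(N)$.*

### Part 1

Put $F=\operatorname{Frac}\mathcal V\subset L$ and $\mathcal Q=F\otimes_{\mathcal V}\mathcal U\subset L\otimes A$. Then $\mathcal Q\cap L=F$.

Given $N$, use $(*)$ to choose $g_1,\dots,g_m\in\operatorname{Hom}^H(N^*,\mathcal U)$ forming an $L$-basis of $L\otimes\omega(N^*)$. The map $f\mapsto(\langle f,g_j\rangle)_j$ is an isomorphism $L\otimes\omega(N)\to L^m$. It carries $\operatorname{Hom}^H(N,\mathcal Q)$ into $(\mathcal Q\cap L)^m=F^m$. The image is an $F$-subspace that spans $L^m$, by $(*)$, so it equals $F^m$.

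Consequently the multiplication map $L\otimes_F\mathcal Q\to L\otimes A$ induces a bijection on $\operatorname{Hom}^H(N,-)$ for every finite-dimensional $N$. Every comodule is the union of its finite-dimensional subcomodules, so
$$L\otimes_F\mathcal Q\cong L\otimes A. \tag{4}$$

### Part 2

Let $N\subset H$ be a finite-dimensional subcomodule generating $H$ as an algebra. Then $H$ is a quotient of $\bigoplus_{r\ge0}N^{\otimes r}$. An injective comodule $C$ is a summand of a direct sum of copies of $H$. It is therefore spanned by the images of the comodule maps $N^{\otimes r}\to C$.

By $(*)$, choose $L$-bases $f_1,\dots,f_m\in\operatorname{Hom}^H(N,\mathcal U)$ and $g_1,\dots,g_m\in\operatorname{Hom}^H(N^*,\mathcal U)$. The element $X_{1}\in\mathcal V$ is nonzero, because the unit map $k1_H\to A$ extends to $H$. Put
$$v'=X_1\det(\langle f_i,g_j\rangle)\neq0,\qquad\mathcal V'=\mathcal V[1/v'],\qquad\mathcal U'=\mathcal U[1/v'].$$
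Replacing the $g_j$ by $\mathcal V'$-linear combinations, we may assume $\langle f_i,g_j\rangle=\delta_{ij}$.

*The $\mathcal V'$-algebra $\mathcal U'$ is generated by the spaces $f_i(N)$.* Following Doi [Do1], the map
$$\mathcal U'\otimes H\to\mathcal U',\qquad a\otimes x\mapsto a_0\,X_{S(a_1)x}\,X_1^{-1},$$
is a colinear retraction of the coaction. So $\mathcal U'$ is injective, and it is spanned by the images of comodule maps $h:N^{\otimes r}\to\mathcal U'$. By Lemma 2.1, each such map has the form
$$h=\sum c_{i_1\dots i_r}f_{i_1}\cdots f_{i_r}$$
with coefficients in $L$. Pairing with the $g_j$ gives
$$c_{i_1\dots i_r}=\sum_{a_1,\dots,a_r}h(e_{a_1}\otimes\dots\otimes e_{a_r})\,g_{i_r}(e^{a_r})\cdots g_{i_1}(e^{a_1})\in\mathcal U'\cap L=\mathcal V'.$$
This proves the claim.

*A faithfully flat trivialization.* Let $\psi_1,\dots,\psi_m$ be a basis of $\omega(N)$. Since $A$ is injective, Lemma 2.1 shows likewise that the spaces $\psi_j(N)$ generate $A$. Write $f_i=\sum_jb_{ij}\psi_j$ with $(b_{ij})\in GL_m(L)$, and let
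$$R=\mathcal V'[\,b_{ij},\ \det(b_{ij})^{-1}]\subset L.$$
Then $\mathcal U'\subset R\otimes A$ and $R\,\mathcal U'=R\otimes A$.

By generic freeness there is a nonzero multiple $v\in\mathcal V$ of $v'$ such that $R_v=R[1/v]$ is free over $\mathcal V_v=\mathcal V[1/v]$. No Noetherian hypothesis is needed here. Present $R$ as a quotient of a polynomial ring over $\mathcal V'$ and fix a monomial order. By Dickson's lemma, there are finitely many relations whose leading monomials generate the monomial ideal of all leading monomials of relations. After their leading coefficients are inverted, the monomials outside this ideal form a basis. Freeness persists if $v$ is replaced by a nonzero multiple.

Write $\mathcal U_v=\mathcal U[1/v]$. The multiplication map
$$R_v\otimes_{\mathcal V_v}\mathcal U_v\longrightarrow R_v\otimes A \tag{5}$$
is onto. By flatness its source embeds in
$$R_v\otimes_{\mathcal V_v}\mathcal Q=RF\otimes_F\mathcal Q\subset L\otimes_F\mathcal Q.$$
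By (4), the map (5) is therefore an isomorphism. Since $R_v$ is faithfully flat over $\mathcal V_v$, it follows that $\mathcal U_v$ is faithfully flat over $\mathcal V_v$ and that $\mathcal U_v\otimes_{\mathcal V_v}\mathcal U_v\to\mathcal U_v\otimes H$ is bijective.

*Every fibre is a form.* For $\chi:\mathcal V_v\to K$, the ring $K\otimes_{\mathcal V_v}R_v$ is nonzero. Let $K'$ be one of its residue fields. By (5), the fibre at $\chi$ becomes isomorphic to $K'\otimes A$ over $K'$.

*Every form is a fibre.* Let $C$ be a $K$-form. Since $I(C)=I(A)$ and $v\neq0$, there is a comodule algebra map $\pi:\mathcal U\to C$ with $\pi(v)\neq0$. It sends $\mathcal V$ into $C^{\mathrm{co}H}=K$. Hence it induces a map $\chi:\mathcal V_v\to K$ and a morphism $(\mathcal U_v)_\chi\to C$. Both sides are Galois objects over $K\otimes H$, so this morphism is bijective.

### Part 3

One implication is Lemma 2.2. Conversely, suppose $I(A)=I(A')$. By part 1, the same $F$-algebra $\mathcal Q$ is a form of both $A$ and $A'$. Embedding the two trivializing fields in a common extension of $F$, we obtain $K\otimes A\cong K\otimes A'$ for some field $K$, which we may take to contain $\bar k$.

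For a commutative $\bar k$-algebra $R$, let $\mathrm{Iso}(R)$ be the set of isomorphisms of comodule $R$-algebras $R\otimes A\to R\otimes A'$. By Lemma 2.1, for each $a\in A$ there is a finite-dimensional subspace $Y\subset A'$, independent of $R$, such that every such isomorphism sends $a$ into $R\otimes Y$. The same holds for the inverses. Taking the matrix entries of an isomorphism and of its inverse as coordinates, we see that $\mathrm{Iso}$ is an affine scheme.

Likewise, the automorphisms of $\bar k\otimes A$ form an affine group scheme. Since $\mathrm{Iso}(K)\neq\emptyset$, the scheme $\mathrm{Iso}$ is a torsor under this group. By a theorem of Deligne, every torsor under an affine group scheme over an algebraically closed field has a rational point, with no finite type assumption; see [Wi, Theorem 1.1]. Hence $\mathrm{Iso}(\bar k)\neq\emptyset$. ∎

## 5. Proof of Theorem B

We use two known facts, which go back to Takeuchi [Ta] and Doi [Do2] respectively. In this section $R$ is a commutative algebra.

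**Lemma 5.1.** *A linear map $f:H\to R$ is convolution invertible if and only if $\det_Wf$ is a unit for every simple $W$.*

*Proof.* Necessity follows from $\det_W(f*g)=\det_Wf\,\det_Wg$. Conversely, let $D$ be a finite-dimensional subcoalgebra. Right convolution by $f$ on the free $R$-module $\operatorname{Hom}_k(D,R)$ has determinant $\det_Df$. This is the product of the $\det_Wf$ over the composition factors of $D$. So $f|_D$ is invertible, and the inverses for the various $D$ agree. ∎

In particular $\mathcal S=k[t_H][(\det_Wt)^{-1}]$, and algebra maps $\mathcal S\to R$ correspond to convolution invertible maps $H\to R$.

Let $\beta:H\otimes H\to R$ be an invertible cocycle. The cocycle equation gives $\beta(x,1)=\beta(1,x)=c\,\varepsilon(x)$, where $c=\beta(1,1)$ is a unit. Write $C_\beta=R\otimes{}^\beta H$ and $\gamma(x)=1\otimes x$, so that
$$\gamma(x)\gamma(y)=\beta(x_1,y_1)\gamma(x_2y_2).$$
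The unit of $C_\beta$ is $c^{-1}\gamma(1)$, and its coinvariants are $R\cdot1$.

**Lemma 5.2.** *The map $x\mapsto\gamma(x_1)\gamma(Sx_2)$ takes values in $R$ and is invertible in $\operatorname{Hom}_k(H,R)$.*

*Proof.* Its value at $x$ is $c\,\beta(x_1,Sx_2)$. Rewrite the cocycle equation as
$$\beta^{-1}(y_1,z)\,\beta(x,y_2)=\beta(x_1,y_1z_1)\,\beta^{-1}(x_2y_2,z_2).$$
Evaluating at $x\otimes y\otimes z=h_1\otimes Sh_2\otimes h_3$ gives
$$\beta(h_1,Sh_2)\,\beta^{-1}(Sh_3,h_4)=\varepsilon(h).$$
So the map has a right inverse. Its determinants are therefore units, and Lemma 5.1 applies. ∎

### Part 1

Let $u:H\to A={}^\alpha H$ be the identity map. By [AK, Theorem 4.3], $\mathcal U$ is the $k$-subalgebra of $\mathcal S\otimes A$ generated by the elements $X_x=t_{x_1}u(x_2)$, and $\mathcal V=\mathcal U\cap\mathcal S$. Since $u=t^{-1}*X$, the map $X$ sends a basis of $H$ to an $\mathcal S$-basis of $\mathcal S\otimes A$. Moreover
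$$X_xX_y=\sigma(x_1,y_1)X_{x_2y_2},\qquad 1=\sigma^{-1}(1,1)X_1. \tag{6}$$
As in [AK, §8], we may thus identify $\mathcal A$ with the $\mathcal B$-span of the $X_x$. Then
$$\mathcal U\subset\mathcal A,\qquad\mathcal A\cap\mathcal S=\mathcal B,\qquad\mathcal S\otimes_{\mathcal B}\mathcal A=\mathcal S\otimes A. \tag{7}$$

By Lemma 5.2 with $\beta=\sigma$, each $d_W$ is a unit of $\mathcal B$. Put $\widetilde{\mathcal V}=\mathcal V[d_W^{-1}]\subset\mathcal B$ and $\widetilde{\mathcal U}=\mathcal U[d_W^{-1}]\subset\mathcal A$. Then $\widetilde{\mathcal U}\cap\mathcal S=\widetilde{\mathcal V}$.

By Lemma 5.1, the convolution inverse $P^{-1}$ takes values in $\widetilde{\mathcal V}$. (For trivial $\alpha$, the values of $P^{\pm1}$ are among the generators of $\mathcal B$ found in [KM1, §4].) Hence
$$\bar X=(X\circ S)*P^{-1}$$
takes values in $\widetilde{\mathcal U}$, and $X*\bar X=\varepsilon$. Now (6) gives
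$$\sigma(x,y)=X_{x_1}X_{y_1}\bar X_{x_2y_2},\qquad\sigma^{-1}(x,y)=X_{x_1y_1}\bar X_{y_2}\bar X_{x_2}.$$
These elements lie in $\widetilde{\mathcal U}\cap\mathcal S=\widetilde{\mathcal V}$. So $\mathcal B=\widetilde{\mathcal V}$, and consequently $\mathcal A=\widetilde{\mathcal U}$.

### Part 2

The map $\chi\mapsto\chi\circ\sigma$ is injective because the values of $\sigma^{\pm1}$ generate $\mathcal B$.

Let $\beta=\chi\circ\sigma$, so that $\mathcal A_\chi=C_\beta$. Take a second set of indeterminates $s_x$, and regard the coproduct of $k[t_H]$ as a map to $k[s_H]\otimes k[t_H]$. Since $s*X=(s*t)*u$, every $\Phi\in T$ satisfies
$$\Phi(s*X)=(\Delta\otimes\mathrm{id}_A)(\Phi(X))\in k[s_H]\otimes\mathcal A. \tag{8}$$
Every comodule map $H\to C_\beta$ has the form $\lambda*\gamma$ for a linear map $\lambda:H\to R$. The element $\Phi(\lambda*\gamma)$ is the image of (8) under $s\mapsto\lambda$ and the natural map $\mathcal A\to C_\beta$. Hence $I(A)\subset I(C_\beta)$.

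Conversely, suppose $I(A)\subset I(C_\beta)$. Then $X\mapsto\gamma$ defines a comodule algebra map $\mathcal U\to C_\beta$. It sends $\mathcal V$ into $R$, and it sends each $d_W$ to a unit by Lemma 5.2. By part 1 it extends to $\mathcal A$, and the extension restricts to a map $\chi:\mathcal B\to R$. Applying the extension to (6), followed by $\mathrm{id}_R\otimes\varepsilon$, gives $\chi\circ\sigma=\beta$.

### Part 3

Convolution invertible maps $\lambda$ act on cocycles from the left by
$$(\lambda\cdot\beta)(x,y)=\lambda(x_1)\lambda(y_1)\,\beta(x_2,y_2)\,\lambda^{-1}(x_3y_3),$$
and $\sigma=t\cdot\alpha$. As in [KM1, Lemma 3.3],
$$\Delta\sigma(x,y)=t_{x_1}t_{y_1}t^{-1}_{x_3y_3}\otimes\sigma(x_2,y_2),$$
with a similar formula for $\sigma^{-1}$. So $\Delta(\mathcal B)\subset\mathcal S\otimes\mathcal B$.

Put $\beta=\chi\circ\sigma$ and
$$\rho=(\mathrm{id}\otimes\chi)\circ\Delta:\mathcal B\to\mathcal S\otimes K.$$
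Then $\rho\circ\sigma=t\cdot\beta$. By coassociativity and the counit axiom, $\mathfrak q=\ker\rho$ is the largest left coideal contained in $\ker\chi$. It is a prime ideal, since $\mathcal S\otimes K$ is a localization of $K[t_H]$.

*(i)⇒(ii).* This is Lemma 2.2.

*(ii)⇒(iii).* If $\mathfrak q\neq0$, then by part 1 it contains a nonzero $b\in\mathcal V$. Choose $\Phi\in T$ with $\Phi(X)=b$. By (8),
$$\Phi(\lambda*\gamma)=(\lambda\otimes\chi)\Delta(b)=0$$
for every algebra map $\lambda:k[s_H]\to K$. So $\Phi$ is an identity of $\mathcal A_\chi$ but not of $A$.

*(iii)⇒(iv).* Now $\rho$ is injective. The inclusion $\mathcal B\subset\mathcal S$ and the map $\rho$ make $\operatorname{Frac}\mathcal S$ and $\operatorname{Frac}(\mathcal S\otimes K)$ into extensions of $\operatorname{Frac}\mathcal B$. Embed them in a common extension $K'$. The two images of $t$ are invertible maps $\lambda,\nu:H\to K'$ with $\lambda\cdot\alpha=\nu\cdot\beta$. The algebra map $\mathcal S\to K'$ defined by $t\mapsto\nu^{-1}*\lambda$ sends $\sigma$ to $\beta$, so it extends $\chi$.

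*(iv)⇒(i).* The ring $K\otimes_{\mathcal B}\mathcal S$ is nonzero. If $K'$ is one of its residue fields, then $K'\otimes_K\mathcal A_\chi\cong K'\otimes A$ by (7).

Finally, let $H$ be finitely generated and take $v$ as in Theorem A(2). Since $\mathcal A=\mathcal B\otimes_{\mathcal V}\mathcal U$, every prime not containing $v$ lies in $\Omega$. Let $D\subset\mathcal B$ be the left coideal generated by $v$. By (iii), no prime in $\Omega$ contains $D$.

Conversely, suppose $D\not\subset\ker\chi$. Then $v\notin\mathfrak q$, so $\mathfrak q\in\Omega$. As $\mathfrak q$ is itself a left coideal, (iii) forces $\mathfrak q=0$, and hence $\ker\chi\in\Omega$. Thus $\Omega$ is the complement of the zero set of $D$, which is open and dense. ∎

## 6. Proof of Theorem C

### Part 1

We use the standard generators of $H=U_q(\mathfrak g)$. The $K_i$ are grouplike, and
$$\Delta E_i=1\otimes E_i+E_i\otimes K_i,\qquad\Delta F_i=K_i^{-1}\otimes F_i+F_i\otimes1,$$
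$$[E_i,F_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{q_i-q_i^{-1}}.$$
The Hopf algebra $H$ is pointed, and its grouplikes are the monomials in the $K_i^{\pm1}$. The element $t_1$ is a unit of $\mathcal B$, and so is $\sigma(g,h)=t_gt_h/t_{gh}$ for all grouplikes $g,h$.

*The elements $z_i$ lie in $\mathcal B$.* (Compare the description of the generic extension of $U_q(\mathfrak{sl}_2)$ in [Ka2].) Put $\tau_i=t_{K_i}$. The element $\kappa_i=X_{K_i}=\tau_iK_i$ is a unit of $\mathcal A$. We have
$$X_{E_i}=t_1E_i+t_{E_i}K_i,\qquad X_{F_i}=t_{K_i^{-1}}F_i+t_{F_i}.$$
Conjugation by $\kappa_i$ multiplies the first summands by $q_i^{\pm2}\neq1$ and fixes the second. So all four summands lie in $\mathcal A$. It follows that
$$E_i,\ \tau_i^{-1}F_i\in\mathcal A,\qquad t_{E_i}/\tau_i,\ t_{F_i}\in\mathcal A\cap\mathcal S=\mathcal B.$$
The relation
$$(q_i-q_i^{-1})\,[E_i,\tau_i^{-1}F_i]=z_i\kappa_i-\kappa_i^{-1}$$
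now shows that $z_i\in\mathcal A\cap\mathcal S=\mathcal B$.

*They are not units.* Give $E_i$, $F_i$, $K_i^{\pm1}$ the weights $0$, $-1$, $\pm1$. Let $H_{(n)}$ be the span of the words of weight $n$ written in the order $F$'s, then $K$'s, then $E$'s. The triangular decomposition [Ja, Ch. 4] gives $H=\bigoplus_nH_{(n)}$. The coproduct formulas give $\Delta H_{(n)}\subset H_{(n)}\otimes H$. Reordering a word by the defining relations never lowers its weight, so
$$H_{(m)}H_{(n)}\subset\bigoplus_{j\ge m+n}H_{(j)}.$$
Hence the Rees module $\mathcal R=\bigoplus_n\zeta^{-n}k[\zeta]\otimes H_{(n)}$ is a subalgebra of $k[\zeta^{\pm1}]\otimes H$.

Define $\lambda(x)=\zeta^{-n}\varepsilon(x)$ for $x\in H_{(n)}$. By Lemma 5.1 this gives an algebra map $\lambda:\mathcal S\to k[\zeta^{\pm1}]$. For $x\in H_{(n)}$, the map $\lambda\otimes\mathrm{id}$ sends $X_x$ to $\zeta^{-n}x$. It therefore sends $\mathcal U$ into $\mathcal R$, and $\mathcal V$ into $k[\zeta]$.

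The denominators in Theorem B(1) are the products $t_gt_{g^{-1}}$, and $\lambda$ sends each of them to $1$. Thus $\lambda(\mathcal B)\subset k[\zeta]$. Since $\lambda(z_i)=\zeta^2$, the element $z_i$ is not a unit of $\mathcal B$.

In particular, for $g=K_i^{-2}$ we have $t_g\in\mathcal B$ and $t_g^{-1}\notin\mathcal B$. Question 3.12 of [KM1] asks whether, for pointed $H$, $t_g\in\mathcal B$ implies $t_g^{-1}\in\mathcal B$. So the answer is negative.

*The locus $\Omega$.* Each $z_i$ is a unit of $\mathcal S$, so it does not vanish on $\Omega$. Conversely, $\mathcal B[\tau_i^{\pm1}]$ contains all $t_g^{\pm1}$, $t_{E_i}$ and $t_{F_i}$. The formula
$$t_{xy}=\sigma^{-1}(x_1,y_1)\,t_{x_2}t_{y_2}$$
shows, by induction on the length of words, that it contains every $t_x$. Hence $\mathcal S=\mathcal B[\tau_i^{\pm1}]$, which is integral over $\mathcal B[z_i^{-1}]$. By lying over, every prime containing no $z_i$ belongs to $\Omega$.

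### Part 2

Let $A=H$ be the tensor product of countably many copies of $U_q(\mathfrak{sl}_2)$, and let $0\neq v\in\mathcal V$. We find a fibre of $\mathcal U[1/v]$ that is not a form of $A$.

Write $H=H'\otimes U_q(\mathfrak{sl}_2)\otimes H''$, where $H'$ consists of finitely many factors and $v\in k[t_{H'}]$. Let $K=\operatorname{Frac}k[t_{H'}]$. With $\lambda$ as in part 1, consider the invertible map
$$\Lambda=t|_{H'}\otimes\lambda\otimes\varepsilon:H\to K[\zeta^{\pm1}].$$
The cocycle $\Lambda\cdot(\varepsilon\otimes\varepsilon)$ and its inverse are the tensor products of those of the three factors, so they take values in $K[\zeta]$. Thus $\Lambda$ induces a map $\mathcal B\to K[\zeta]$. Setting $\zeta=0$ gives $\chi:\mathcal B\to K$ with $\chi(v)=v\neq0$.

Let $g$ be the standard grouplike generator of the middle factor. Then $t_g^{-2}\in\mathcal B$ by part 1, and $\chi(t_g^{-2})=0$. Since $t_g$ is a unit of $\mathcal S$, we have $\ker\chi\notin\Omega$. By Theorem B, $\mathcal A_\chi$ is a fibre of $\mathcal U[1/v]$ and is not a form of $A$.

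### Part 3

By the proof of Theorem B(3), it suffices to show that a prime ideal $\mathfrak q$ of $\mathcal B$ that is a left coideal must be zero. Suppose $\mathfrak q\neq0$.

*First case.* Let $H'$ be a finite-dimensional Hopf subalgebra containing the coradical. Let $\mathcal B'\subset\mathcal S'$ be the algebras attached to $H'$ and the restriction of $\alpha$. By Lemma 5.1, $\mathcal S$ is generated by the subcoalgebras $t_H$ and $\mathcal S'$. Hence its coradical lies in $\mathcal S'$, by [Mo, Lemma 5.1.10 and Corollary 5.3.5]. Since $\mathfrak q$ contains a simple left coideal, it contains a nonzero $b\in\mathcal S'$.

By [KM1, Proposition 2.1 and Theorem 3.6], $\mathcal S'$ is integral over $\mathcal B'$. The constant term of an integral equation for $b$ of least degree is a nonzero element of $\mathfrak q\cap\mathcal B'$. Thus $\mathfrak q\cap\mathcal B'$ is a nonzero prime of $\mathcal B'$ and a left coideal of $\mathcal S'$. By lying over it comes from $\operatorname{Spec}\mathcal S'$. This contradicts Theorem B(3) for $H'$.

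*Second case.* Here $H$ is spanned by the entries of unitary coefficient matrices. Unitarity of $\alpha$ means that the matrix $\alpha(w,w')=(\alpha(w_{ij},w'_{ab}))$ is unitary whenever $w$ and $w'$ are.

The algebra $\mathcal S$ is the coordinate ring of $\prod_WGL_{\dim W}(\mathbb C)$, the product being over the simple comodules. It embeds in the continuous functions on the compact group $\Gamma=\prod_WU(\dim W)$. For $g\in\Gamma$, the matrix
$$\sigma(w,w')(g)=\bigl(g(w)\otimes g(w')\bigr)\,\alpha(w,w')\,g(w\otimes w')^{-1}$$
is unitary. So complex conjugation on $\Gamma$ exchanges the entries of $\sigma(w,w')$ with those of $\sigma^{-1}(w,w')$, and $\mathcal B$ is stable under conjugation.

If $0\neq b\in\mathfrak q$, then $b\bar b\in\mathfrak q$. Integrating over $\Gamma$ gives
$$\Bigl(\int_\Gamma\otimes\,\mathrm{id}\Bigr)\Delta(b\bar b)=\Bigl(\int_\Gamma|b|^2\Bigr)1\in\mathfrak q.$$
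This is a nonzero constant, a contradiction. ∎
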